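# The excess of the sine-β process: a short proof from the definition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Bourgade–Sodin–Zeitouni and of Gorbunov on the excess of the sine-β process. It starts from the density of the circular ensemble and uses one integration by parts, one second moment computation and translation invariance. The same argument covers every $\beta>0$, including the critical values, and every Bernstein space $\mathcal B^p$, $0<p\le\infty$.

## 1. Introduction

Let $\beta>0$, and let $x_1,\dots,x_N\in\mathbb R/N\mathbb Z$ have joint density proportional to
$$\prod_{j<l}\Big|\sin\frac{\pi(x_j-x_l)}N\Big|^\beta. \tag{1}$$
This is the circular β-ensemble with mean spacing one. As $N\to\infty$, the periodic configuration $X_N=\{x_1,\dots,x_N\}+N\mathbb Z$ converges in law, in the vague topology, to an infinite simple point process $X$, the *sine-β process* [KS, VV1].

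For $0<p\le\infty$, the Bernstein space $\mathcal B^p$ consists of the entire functions of exponential type at most $\pi$ that lie in $L^p(\mathbb R)$. The Paley–Wiener space is $\mathcal B^2$. A set is a *uniqueness set* for $\mathcal B^p$ if no nonzero $f\in\mathcal B^p$ vanishes on it. It is *minimal* if no proper subset is a uniqueness set. We say that $X$ has *excess* $k$ if removing any $k$ of its points leaves a minimal uniqueness set.

### Previous results

Put
$$k(\beta)=\big\lfloor\sqrt{2/\beta}\big\rfloor,\qquad m(\beta)=\beta(k(\beta)+1)-\sqrt{\beta^2(k(\beta)+1)^2-2\beta}.$$
For $\beta=p=2$, Ghosh [Gh] proved that $X$ is almost surely a uniqueness set, and Bufetov [Bu1] proved that its excess is one.

Bourgade, Sodin and Zeitouni [BSZ] proved that the excess in $\mathcal B^2$ is $k(\beta)$ for every $\beta>0$. Starting from the optimal local law of [BMP], they derive rigidity, a local law and exponential moments for $X$, and then apply methods for log-correlated fields. For integer $\sqrt{2/\beta}$ they use an additional criterion, based on the Carleson embedding theorem.

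Gorbunov [Go2] gave a simpler argument for $\beta\le2$ and $m(\beta)<p<\infty$. It shows that the excess in $\mathcal B^p$ is $k(\beta)$ if $\sqrt{2/\beta}\notin\mathbb N$, and is $k(\beta)$ or $k(\beta)-1$ otherwise. Its core is a fractional moment estimate. It imports exponential moment bounds proved with Jack polynomials [Go1], the ergodicity of $X$ (deduced from [DM], following [AS]), and Krein's theory of the Cartwright class.

### The result

**Theorem 1.** *Let $\beta>0$ and $0<p\le\infty$, and put*
$$q=\min\big(p,\sqrt{2\beta}\big),\qquad \sigma=\frac1q+\frac q{2\beta}.$$
*Almost surely, removing any $\lfloor\sigma\rfloor$ points from $X$ leaves a minimal uniqueness set for $\mathcal B^p$.*

On $(0,\sqrt{2\beta}]$ the function $v\mapsto 1/v+v/(2\beta)$ decreases strictly to $\sqrt{2/\beta}$, and it equals $k(\beta)+1$ at $v=m(\beta)$. Hence $\lfloor\sigma\rfloor=k(\beta)$ exactly when $m(\beta)<p\le\infty$. So Theorem 1 contains the main theorems of [Go2] and [BSZ]. It also decides Gorbunov's alternative for every $p$ and shows that his threshold $m(\beta)$ is sharp. To my knowledge, the cases not covered by those two papers are new.

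### What is simpler

The main contribution is the proof. Apart from textbook facts and the definition of $X$, it quotes only the classical Plancherel–Pólya inequality [Bo, Theorems 6.7.1 and 6.2.4]: for $f\in\mathcal B^p$, $0<p\le\infty$,
$$\|f(\cdot+iy)\|_{L^p(\mathbb R)}\le e^{\pi|y|}\|f\|_{L^p(\mathbb R)}. \tag{2}$$
The simplifications are these.

- The sub-mean inequality and Cauchy's estimates replace the Cartwright–Krein theory (Section 3).
- A single second moment, which works at the critical exponent itself, replaces fractional moments and interpolation (Section 5.1).
- Looking from finitely many base points gives probability one and settles the critical cases at once. It needs only translation invariance, and no ergodicity or zero–one law (Section 5.2).
- The exponential moments come directly from (1), with no Jack polynomials and no imported local law or rigidity estimate (Section 6).

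Sections 3–5 do the work of [Go2]. Section 6 proves the kind of estimate that [Go2] takes as given.

Several ideas are borrowed. The reduction to weighted integrability follows [Le, Lecture 18] and [Bu1, Bu2, BSZ]. Section 4 is essentially the first moment argument of [Go2]. Section 5.1 is a truncated second moment argument in the manner of [Be, LP], with the top scales discarded as in [Ki]. Section 6 uses Johansson's loop equation method [J], as do [La, BSZ]. The idea of getting an a priori bound from the loop equations themselves comes from [BMP].

**Notation.** We write $z=x+iy$ and
$$k=\lfloor\sigma\rfloor,\qquad \theta=\frac{q^2}{2\beta}\in(0,1],\qquad\text{so that}\quad q\sigma=1+\theta .$$
Constants may depend on $\beta$ and $p$.

## 2. An almost Gaussian field

A *charge* is a finite sum $\mu=\sum_r c_r\delta_{w_r}$ with $c_r\in\mathbb R$, $\sum_r c_r=0$ and $\operatorname{Im}w_r>0$. Put $\|\mu\|=\sum|c_r|$, and write $\Phi(\mu)=\sum c_r\Phi(w_r)$ for a function $\Phi$. Define
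$$\langle\mu,\nu\rangle=-\frac1\beta\iint\log|z-\bar w|\,d\mu(z)\,d\nu(w),\qquad \Omega(h,R)=[-R,R]+i[h,R].$$
For $z,w\in\Omega(h,R)$,
$$\langle\delta_z-\delta_{iR},\delta_w-\delta_{iR}\rangle=\frac1\beta\log\frac{|z+iR|\,|w+iR|}{2R\,|z-\bar w|}=\frac1\beta\log\frac R{|z-\bar w|}+O(1). \tag{3}$$

**Proposition 2.** *There is a random entire function $G$ with $G(i)=1$, whose zeros are simple and form a sine-β process, such that $G$ and $\Phi(z)=\log|G(z)|-\pi|y|$ have the following properties.*

**(a)** *$|G(x+iy)|$ is a nondecreasing function of $|y|$. For each $t\in\mathbb R$, the function $G(t+\cdot)/G(t+i)$ has the law of $G$.*

**(b)** *$\mathbb E|\Phi(z)|\le C\log(2+|z|)$ for all $z\in\mathbb C$.*

**(c)** *For every $\Lambda$ there are $h_0$ and $C$ such that, if $h_0\le h\le R$ and $\mu$ is a charge on $\Omega(h,R)$ with $\|\mu\|\le\Lambda$, then*
$$\Big|\log\mathbb Ee^{\Phi(\mu)}-\tfrac12\langle\mu,\mu\rangle\Big|\le \frac{C\log R}h .$$

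The proof is in Section 6. Up to normalization, $G$ is the stochastic zeta function of [VV2], but we do not need this fact. From now on $X$ is the zero set of $G$.

## 3. Reduction to integrability

By (2), and the sub-mean inequality for $|f|^p$ on unit discs when $p<\infty$, every $f\in\mathcal B^p$ satisfies
$$|f(z)|\le C_f\,e^{\pi|y|}. \tag{4}$$
Functions in $\mathcal B^q$ are likewise bounded on $\mathbb R$, so $\mathcal B^q\subset\mathcal B^p$.

For finite $F\subset X$, let $P_F(z)=\prod_{t\in F}(z-t)$ and $G_F=G/P_F$.

**Lemma 3.** *Almost surely, $G$ has exponential type at most $\pi$, and for every finite $F\subset X$, every $f\in\mathcal B^p$ vanishing on $X\setminus F$ is a polynomial multiple of $G_F$.*

*Proof.* Let $J(r)=\iint_{|z|\le r}|\Phi|\,dx\,dy$. By (b), $\mathbb EJ(r)\le Cr^2\log(2+r)$. Hence almost surely $\sum_n8^{-n}J(2^n)<\infty$, and so $J(r)=o(r^3)$. By Fatou's lemma, almost surely also $J(r)=O(r^2\log r)$ along some random sequence $r\to\infty$.

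For each $\varepsilon>0$, the sub-mean inequality on the disc with centre $z$ and radius $\varepsilon|z|$ gives $\log|G(z)|\le\pi(1+\varepsilon)|z|+o(|z|)$. This bounds the type.

The function $u=f/G_F$ is entire. By (4),
$$\log|u(z)|\le C_{f,F}\log(2+|z|)+|\Phi(z)|.$$
The sub-mean inequality on discs of radius $r/2$ gives $\max_{|z|\le r/2}|u|\le r^{O(1)}$ along the sequence above. By Cauchy's estimates, $u$ is a polynomial. ∎

We shall prove that almost surely
$$(1+|x|)^{-k-1}G(x)\in L^q(\mathbb R), \tag{5}$$
$$(1+|x|)^{-k}G(x)\notin L^p(\mathbb R). \tag{6}$$

These two statements imply Theorem 1. Let $|F|=k$. By (6), no nonzero polynomial multiple of $G_F$ lies in $L^p$, so $X\setminus F$ is a uniqueness set by Lemma 3. Any proper subset of it lies in some $X\setminus F'$ with $|F'|=k+1$. The nonzero function $G_{F'}$ vanishes there, and $G_{F'}\in\mathcal B^q\subset\mathcal B^p$ by (5) and Lemma 3.

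## 4. Proof of (5)

Let $\varepsilon=(k+1-\sigma)/3>0$, and let $h$ be a large constant. For integers $n$ with $R=e^n\ge h$, put
$$I_n=\int_{-R}^Re^{q(\Phi(x+ih)-\Phi(iR))}\,dx .$$
By (c) and (3), with $C$ independent of $h$, we have $\mathbb EI_n\le CR^{q\sigma+C/h}$ and
$$\mathbb P\big(\Phi(iR)-\Phi(ih)>\varepsilon n\big)\le R^{-\beta\varepsilon^2}\,\mathbb Ee^{\beta\varepsilon(\Phi(iR)-\Phi(ih))}\le CR^{-\beta\varepsilon^2/2+C/h}.$$
Fix $h$ so large that $C/h<\min(q\varepsilon,\beta\varepsilon^2/2)$. By Markov's inequality and the Borel–Cantelli lemma, almost surely $I_n=O(R^{q(\sigma+\varepsilon)})$ and $e^{\Phi(iR)}=O(R^\varepsilon)$. Then, by (a),
$$\int_{-R}^R|G(x)|^q\,dx\le e^{q\pi h}e^{q\Phi(iR)}I_n=O\big(R^{q(k+1-\varepsilon)}\big).$$
Summing over the shells $e^{n-1}<|x|\le e^n$ proves (5). ∎

## 5. Proof of (6)

In this section $n\to\infty$ is an integer, and
$$h=n^2,\qquad R=he^n .$$
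The error in (c) is then $o(1)$, uniformly over charges of bounded norm on $\Omega(h,R)$. For $U=\Phi(\mu)$ and $V=\Phi(\nu)$ we write $\langle U,V\rangle=\langle\mu,\nu\rangle$. Thus exponential moments may be computed, up to a factor $1+o(1)$, as for centred Gaussian variables with this covariance.

### 5.1. A second moment

**Lemma 4.** *For every $\delta>0$ there is $D$ such that, for all large $n$, with probability at least $1-\delta$,*
$$\big\|e^{\Phi(\cdot+ih)-\Phi(iR)}\big\|_{L^p[0,R]}\ge R^\sigma e^{-D\sqrt n}.$$

*Proof.* Let $a=\lceil A\sqrt n\rceil$, where $A$ is a large constant. The constants $C$ below do not depend on $A$. For $t\in[0,R]$ and integers $a\le j\le n$, put
$$Y_j(t)=q\big(\Phi(t+iRe^{-j})-\Phi(iR)\big).$$
By (3),
$$\langle Y_j(t),Y_l(t')\rangle=2\theta\min\Big(j,\ l,\ \log\frac R{|t-t'|}\Big)+O(1). \tag{7}$$
Define
$$U_t=Y_n(t)-Y_a(t),\qquad W_t=\frac{e^{U_t}}{\mathbb Ee^{U_t}},\qquad \xi_j(t)=Y_j(t)-2\theta(j-a),$$
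$$\Gamma_t=\Big\{\max_{a\le j\le n}|\xi_j(t)|\le \frac a3\Big\},\qquad Z=\frac1R\int_0^RW_t\mathbf 1_{\Gamma_t}\,dt .$$
We show that $Z$ is close to $1$.

*First moment.* Fix $t$, and work under the probability measure $\mathbb Q=W_t\,\mathbb P$. By (c) and (7), for $|\lambda|\le1$,
$$\mathbb E_{\mathbb Q}\,e^{\lambda\xi_a}\le Ce^{\lambda^2n},\qquad \mathbb E_{\mathbb Q}\,e^{\lambda(\xi_j-\xi_l)}\le Ce^{\lambda^2|j-l|}.$$
Taking $\lambda=\pm n^{-1/2}$ and $\lambda=\pm|j-l|^{-1/2}$ gives $\|\xi_a\|_4\le C\sqrt n$ and $\|\xi_j-\xi_l\|_4\le C\sqrt{|j-l|}$.

Now use Kolmogorov's chaining. By the binary expansion of $j-a$, the difference $\xi_j-\xi_a$ is a sum of increments over intervals $[a+u2^r,a+(u+1)2^r]\subset[a,n]$, with at most one interval for each $r$. There are at most $n2^{-r}$ such intervals of length $2^r$. Therefore
$$\Big\|\max_j|\xi_j|\Big\|_4\le C\sqrt n+C\sum_{1\le 2^r\le n}(n2^{-r})^{1/4}\,2^{r/2}\le C\sqrt n .$$
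By Markov's inequality, $\mathbb Q(\Gamma_t)\ge1-C/A$. Hence $\mathbb EZ\ge1-C/A$.

*Second moment.* Let $d=|t-t'|$ and $H=Re^{-a}$. If $d\ge H$, then
$$\langle U_t,U_{t'}\rangle=2\theta\log\frac{|d+i(H+h)|^2}{|d+2iH|\,|d+2ih|}\le2\log\Big(1+\frac{4H^2}{d^2}\Big).$$
So $\mathbb E[W_tW_{t'}]\le(1+o(1))(1+CH^2/d^2)$. Since $H/R\to0$, these pairs contribute at most $1+o(1)$ to $\mathbb EZ^2$.

If $0<d<H$, let $j=\min(n,\lfloor\log(R/d)\rfloor)\ge a$ and $V=Y_j(t)-Y_a(t)$. By (7), each of
$$\langle U_t,U_{t'}\rangle,\quad\langle U_t,V\rangle,\quad\langle U_{t'},V\rangle,\quad\langle V,V\rangle$$
equals $2\theta(j-a)+O(1)$. Hence (c) gives $\mathbb E[W_tW_{t'}e^{-V}]\le Ce^{-\theta(j-a)}$. On $\Gamma_t$ we have $V\le2\theta(j-a)+2a/3$. Since $\theta\le1$, it follows that
$$\mathbb E[W_tW_{t'}\mathbf 1_{\Gamma_t}]\le Ce^{\theta(j-a)+2a/3}\le Ce^{j-a/3}\le Ce^{-a/3}R\min(1,1/d).$$
These pairs contribute $O(e^{-a/3}\log R)=o(1)$ to $\mathbb EZ^2$.

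*Conclusion.* We have shown that $\mathbb E(Z-1)^2\le C/A+o(1)$. Fix $A$ so that $\mathbb P(Z\ge\frac12)\ge1-\delta$ for large $n$.

We have $\mathbb Ee^{U_t}=e^{\theta(n-a)+O(1)}$ and $\log R=n+o(a)$. So on $\Gamma_t$, for large $n$,
$$W_t\le\tfrac12R^\theta e^{a},\qquad e^{Y_n(t)}\ge R^{2\theta}e^{-3a}.$$
If $Z\ge\frac12$, the first bound shows that the set of $t$ for which $\Gamma_t$ occurs has measure at least $R^{1-\theta}e^{-a}$. By the second bound, the norm in the lemma is then at least
$$\big(R^{2\theta}e^{-3a}\big)^{1/q}\big(R^{1-\theta}e^{-a}\big)^{1/p}\ge R^\sigma e^{-4a/q}.$$
Here we used $(1-\theta)/p=(1-\theta)/q$, which holds because $p=q$ or $\theta=1$. Take $D=5A/q$. ∎

### 5.2. Moving the base point

When $k=\sigma$, the loss $e^{-D\sqrt n}$ in Lemma 4 has to be recovered. We do this by normalizing $G$ at a point where it is unusually small. For $t\in\mathbb R$, put
$$M(t)=\sup_{y=1,2,\dots}\Big\|\,x\mapsto|x+iy|^{-k}e^{\Phi(t+x+iy)-\Phi(t+i)}\Big\|_{L^p(\mathbb R)}\in[0,\infty].$$
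By (a), the law of $M(t)$ does not depend on $t$.

Let $\mathcal E$ be the event that (6) fails. Almost surely on $\mathcal E$, we have $G_F\in\mathcal B^p$ whenever $|F|=k$. Also $|P_F(t+z)|\le C_{t,F}|z|^k$ for $|z|\ge1$. So (2) shows that, almost surely on $\mathcal E$,
$$M(t)<\infty\quad\text{for every }t. \tag{8}$$

Fix $\delta>0$, and take $D$ from Lemma 4. For a fixed integer $L$, put
$$t_l=\frac{lR}L,\qquad\Delta_l=\Phi(iR)-\Phi(t_l+i),\qquad 1\le l\le L.$$
The variables $\Delta_l/\sqrt n$ converge jointly in law to independent $\mathcal N(0,1/\beta)$ variables. Indeed, by (a) and (b), replacing $t_l+i$ by $t_l+ih$ changes $\Delta_l$ by $O(\log n)$ in $L^1$. After this replacement, (3) gives $\langle\Delta_l,\Delta_{l'}\rangle/n\to\beta^{-1}\mathbf 1_{l=l'}$, and (c) gives convergence of the joint Laplace transforms.

We can therefore fix $L$ so that, for large $n$, $\max_l\Delta_l>(D+1)\sqrt n$ with probability at least $1-\delta$. Take $y=h$ in the definition of $M(t_l)$, and recall that $k\le\sigma$. By Lemma 4, with probability at least $1-2\delta$,
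$$\max_lM(t_l)\ge(2R)^{-k}\,e^{\max_l\Delta_l}\,R^\sigma e^{-D\sqrt n}\ge2^{-k}e^{\sqrt n}.$$
Together with (8), this gives
$$\mathbb P(\mathcal E)\le2\delta+L\,\mathbb P\big(2^{-k}e^{\sqrt n}\le M(0)<\infty\big).$$
The last term tends to $0$ as $n\to\infty$. Since $\delta$ is arbitrary, $\mathbb P(\mathcal E)=0$. This proves (6). ∎

## 6. Proof of Proposition 2

We first work with the ensemble (1). Put
$$G_N(z)=\prod_{j=1}^N\frac{\sin(\pi(x_j-z)/N)}{\sin(\pi(x_j-i)/N)},\qquad\Phi_N(z)=\log|G_N(z)|-\pi|y| .$$
Property (a) holds for $G_N$, because $|\sin(u+iv)|^2=\sin^2u+\sinh^2v$ and (1) is translation invariant.

Let $\kappa(\zeta)=\frac\pi N\cot\frac{\pi\zeta}N$, which is the symmetric sum of $1/(\zeta+\omega)$ over $\omega\in N\mathbb Z$. For $|\operatorname{Im}\zeta|\le N$ we have $|\kappa(\zeta)|\le C/\operatorname{dist}(\zeta,N\mathbb Z)$. The addition formula for the cotangent reads
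$$\kappa(u)\kappa(v)+\frac{\pi^2}{N^2}=\kappa(u-v)\big(\kappa(v)-\kappa(u)\big), \tag{9}$$
where the right side is $-\kappa'(u)$ if $u=v$. Put
$$\psi_j(z)=\kappa(x_j-z),\qquad S=\sum_j\psi_j=-\frac{G_N'}{G_N},\qquad s=S-i\pi .$$
In the upper half-plane,
$$d\Phi_N=-\operatorname{Re}(s\,dz),\qquad \operatorname{Im}S(z)=\sum_{t\in X_N}\frac y{|t-z|^2}>0. \tag{10}$$
Consequently, for $0<y\le N$,
$$|\psi_j|\le\frac Cy,\qquad\sum_j\big(|\psi_j|^2+|\psi_j'|\big)\le\frac{C\operatorname{Im}S}y\le\frac{C(1+|s|)}y. \tag{11}$$

**Step 1: integration by parts.** Let $\mu=\sum c_r\delta_{w_r}$ be a charge with $\|\mu\|\le\Lambda$ and $h\le\operatorname{Im}w_r\le N$. Constants may now depend on $\Lambda$. Let $\rho$ be the probability density proportional to (1) times $e^{\Phi_N(\mu)}$, and let $\mathbb E_\mu$ be its expectation. Write $\partial_j=\partial/\partial x_j$. For fixed $z$ with $y>0$, put
$$T=\sum_j\psi_j(z)\,\partial_j\Phi_N(\mu)=\sum_rc_r\sum_j\psi_j(z)\operatorname{Re}\psi_j(w_r).$$
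We have $\partial_j\psi_j=-\psi_j'$ and $\partial_j\log\rho=\beta\sum_{l\ne j}\kappa(x_j-x_l)+\partial_j\Phi_N(\mu)$. Symmetrizing and using (9),
$$\sum_{j\ne l}\psi_j\,\kappa(x_j-x_l)=-\frac12\sum_{j\ne l}\Big(\psi_j\psi_l+\frac{\pi^2}{N^2}\Big)=-\frac12\big(S^2+\pi^2-S'\big).$$
Since $\beta>0$, the density $\rho$ is absolutely continuous in each variable. So $\int\sum_j\partial_j(\psi_j\varphi\rho)=0$ for every smooth $\varphi$ on $(\mathbb R/N\mathbb Z)^N$. Expanding the derivative gives the loop equation
$$\frac\beta2\,\mathbb E_\mu\big[\varphi\, s\,(s+2\pi i)\big]=\mathbb E_\mu\Big[\varphi T+\Big(\frac\beta2-1\Big)\varphi s'+\sum_j\psi_j\,\partial_j\varphi\Big]. \tag{12}$$
We use it with $\varphi=\bar s$ and with $\varphi=1$.

**Step 2: $\varphi=\bar s$.** Let $v(z)=(\mathbb E_\mu|s(z)|^2)^{1/2}$, and let $v^*$ be its supremum over the strip $h/2\le y\le N$. This is finite by (11). For $z$ in the strip, put $\eta=(1+v^*)/\sqrt{hy}$. By (11) and the Cauchy–Schwarz inequality,
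$$\mathbb E_\mu|T|^2+\mathbb E_\mu|s'|^2+\mathbb E_\mu\sum_j|\psi_j\psi_j'|\le C\eta^2 .$$
On the other hand, the positivity in (10) gives
$$\operatorname{Im}\big[\bar s\,s\,(s+2\pi i)\big]=|s|^2(\operatorname{Im}S+\pi)\ge\pi|s|^2 .$$
So the imaginary part of (12) yields $v^2\le C(\eta v+\eta^2)$, and hence $v\le C\eta$. Taking the supremum gives $v^*\le C(1+v^*)/h$. Thus $v^*\le1$ once $h\ge h_0$, for a constant $h_0=h_0(\Lambda)\ge3$. Then
$$\mathbb E_\mu|s(z)|^2\le\frac C{hy},\qquad h/2\le y\le N. \tag{13}$$

**Step 3: proof of (b) for $G_N$.** Taking $\mu=0$ and $h=y$ in (13) gives $\mathbb E|\nabla\Phi_N|=\mathbb E|s|\le C/y$ for $h_0\le y\le N$. Each $x_j$ is uniformly distributed, so (10) gives $\mathbb E\operatorname{Im}S=\pi$. Hence, for all $y>0$,
$$\mathbb E|\partial_y\Phi_N|=\mathbb E|\operatorname{Im}S-\pi|\le2\pi .$$
Integrate from $i$ up to height $h_0+|z|$, then horizontally, then down to $z$. Since $\Phi_N(i)=-\pi$ and $\Phi_N(\bar z)=\Phi_N(z)$, this proves (b) for $|z|\le N-h_0$, uniformly in $N$.

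**Step 4: $\varphi=1$, and proof of (c) for $G_N$.** Let $\mu$ be supported in $\Omega(h,R)$, with $h\ge h_0$. Let $z\in\Omega(h,R)$ and $N\ge4R^2$. By (13), the holomorphic function $g=\mathbb E_\mu s$ is $O(1/h)$ in the strip of Step 2. Hence, for every $w$ in that strip,
$$\Big|\frac{g(z)-g(w)}{z-w}\Big|\le\frac C{hy}. \tag{14}$$
This is immediate for $|w-z|\ge y/2$, and it follows for the remaining $w$ by the maximum principle. In particular $|g'(z)|\le C/(hy)$.

Write $2\operatorname{Re}\psi_j(w)=\psi_j(w)+\psi_j(\bar w)$. By (9) and $\sum c_r=0$,
$$\mathbb E_\mu T=\frac12\sum_rc_r\Big[\kappa(z-w_r)\big(g(z)-g(w_r)\big)+\kappa(z-\bar w_r)\big(2\pi i+g(z)-\overline{g(w_r)}\big)\Big],$$
understood by continuity at $z=w_r$. For the arguments occurring here, $\kappa(\zeta)=1/\zeta+O(1/N)$. Moreover $|z-\bar w_r|\ge y$ and $N\ge hy$. So (12) with $\varphi=1$, together with (13) and (14), gives
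$$g(z)=\frac1\beta\sum_r\frac{c_r}{z-\bar w_r}+O\Big(\frac1{hy}\Big).$$

Every point of $\Omega(h,R)$ is reached from $iR$ by a horizontal and then a vertical segment, along which $\int|dz|/y\le1+\log R$. By (10), every charge $\nu$ on $\Omega(h,R)$ therefore satisfies
$$\mathbb E_\mu\Phi_N(\nu)=\langle\mu,\nu\rangle+O\Big(\|\nu\|\frac{\log R}h\Big).$$
Applying this to the charges $\tau\mu$, $0\le\tau\le1$, we obtain
$$\log\mathbb Ee^{\Phi_N(\mu)}=\int_0^1\mathbb E_{\tau\mu}\Phi_N(\mu)\,d\tau=\frac12\langle\mu,\mu\rangle+O\Big(\frac{\log R}h\Big).$$
This is (c), uniformly in $N\ge4R^2$.

**Step 5: the limit.** By the sub-mean inequality,
$$\max_{|z|\le r}\log|G_N|\le\pi(r+1)+\frac1\pi\iint_{|z|\le r+1}|\Phi_N|\,dx\,dy .$$
By Step 3, the right side has bounded expectation as $N\to\infty$. By Montel's theorem, the laws of $G_N$ are tight for locally uniform convergence. Let $G$ be a subsequential limit in law.

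We have $G(i)=1$. By Hurwitz's theorem, the zeros of $G$, counted with multiplicity, are the limit in law of $X_N$. So they form a sine-β process, and in particular they are real and simple.

Property (a) passes to the limit directly, and (b) passes by Fatou's lemma. Property (c) passes by uniform integrability: Step 4, applied with $2\Lambda$ and $2\mu$, bounds $e^{\Phi_N(\mu)}$ in $L^2$. This proves Proposition 2 and completes the proof of Theorem 1. ∎
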